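# Permute-and-add network codes of square-root degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan and Joy convert a linear network code over an ideal of a binary group algebra into a permute-and-add code. The degree of the resulting code is the covering radius of the annihilator of the ideal. At rate $1-\varepsilon$ this radius is at least $(1/2-o(1))/\varepsilon$ for every group. We convert every $\ell$-dimensional binary linear code, on every network, into a permute-and-add code of rate at least $1-\varepsilon$ and degree $O(\ell+\sqrt{\ell/\varepsilon})$, decoders included. An explicit network shows that the exponent $1/2$ is optimal among all permute-and-add codes. For conversions that work coefficient by coefficient, we determine the optimal degree up to an absolute constant, in every dimension and at every rate. For linearly solvable layered networks of depth $D$ with no scalar binary solution, the optimal degree is $\Theta(\varepsilon^{-1/D})$.

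## 1. Introduction

### 1.1 The model

Vectors and matrices are over $\mathbb F_2$, and $\log$ has base 2. We write $\mathbf 1$ for the all-ones vector, $J$ for the all-ones matrix, and $E_n\subset\mathbb F_2^n$ for the even-weight code.

As in [1], a network is a finite directed acyclic multigraph. Source $j$ has no incoming edges and sends its message on all its outgoing edges. We assume that every edge lies on a source–sink path. We represent each demand of a sink by an extra *terminal edge* leaving that sink. Terminal edges are not counted in path lengths.

A linear code of length $n$ consists of message subspaces $M_j\subseteq\mathbb F_2^n$ and an $n\times n$ coefficient $K_{d,e}$ for each pair of consecutive edges. An edge $e$ that does not leave a source carries $x_e=\sum_dK_{d,e}x_d$. For messages $z_j\in M_j$, a terminal edge therefore carries
$$x_e=\sum_jT_{e,j}z_j,\tag{1}$$
where $T_{e,j}$ is the sum, over all paths from source $j$ to $e$, of the product of the coefficients along the path.

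The code is a *solution* if every terminal edge carries its demanded message. Its *rate* is $\min_j\dim M_j/n$, which we assume positive.

An *$\ell$-dimensional code* is one with $n=\ell$ and all $M_j=\mathbb F_2^\ell$. After choosing a basis, this includes scalar codes over $\mathbb F_{2^\ell}$ and codes over any $\ell$-dimensional left ideal of a group algebra $\mathbb F_2[G]$.

A code is *permute-and-add of degree $\delta$* if every coefficient is a sum of at most $\delta$ permutation matrices. As in [1, Definition 1], this includes the decoding coefficients. For $0<\varepsilon<1$, let $\delta_{\mathcal N}(\varepsilon)$ be the least degree of a permute-and-add solution of the network $\mathcal N$ with rate at least $1-\varepsilon$.

### 1.2 Previous results

- Tang, Sun, Li, Yang and Long [2] showed that, for a prime $n$ with primitive root 2, a solution over $\mathbb F_{2^{n-1}}$ yields a circular-shift solution of rate $1-1/n$ and degree $(n-1)/2$. Other odd lengths are treated in [3].
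- Natarajan and Joy [1, Theorem 1] showed that a code over a left ideal $M\subseteq\mathbb F_2[G]$ yields a permute-and-add code of rate $\dim M/|G|$. Its degree is the covering radius of $\operatorname{Ann}(M)$. At rate $1-\varepsilon$ this radius is at least $(1/2-o(1))/\varepsilon$, whatever $G$ and $M$ are (Proposition 7).
- For multicast networks, degree 1 suffices at intermediate nodes [2, 4, 5]. The decoders are then either unrestricted or have the degree bound $(n-1)/2$ at rate $1-1/n$ [1, Lemma 4].
- Rate exactly 1 is impossible in general; see [1, Corollary 2] and [2, 6]. Jin, Zhai, Sun and Li [7] reach rate 1 in a different model, whose coefficients need not be sums of permutations.

To my knowledge, the best previous bound on $\delta_{\mathcal N}(\varepsilon)$ was of order $1/\varepsilon$, both for general networks and for multicast networks. I know of no earlier lower bound that grows as $\varepsilon\to0$.

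### 1.3 New results

**Theorem 1.** *Let $\ell,b\ge1$, $m=2b^2$ and $N=\ell m+1$. There is a linear isomorphism $\tau:\mathbb F_2^\ell\otimes\mathbb F_2^m\to E_N$ with the following property. For every $\ell\times\ell$ matrix $K$, there is a sum $X(K)$ of at most*
$$8b(2\ell-1)<12\sqrt{\ell N}$$
*permutation matrices such that $X(K)\,\tau=\tau\,(K\otimes I_m)$.*

*Consequently, every $\ell$-dimensional code on any network yields a permute-and-add code of rate $1-1/N$ and degree less than $12\sqrt{\ell N}$. The new code is a solution if and only if the original is. If $\mathcal N$ has an $\ell$-dimensional solution, then*
$$\delta_{\mathcal N}(\varepsilon)\le16\ell+12\sqrt{\ell/\varepsilon}.\tag{2}$$

Theorem 1 applies to every code covered by [1, Theorem 1]. Both theorems convert each coefficient without reference to the network. We next determine the best possible conversion of this kind.

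A *representation of degree $\delta$* of a finite $\mathbb F_2$-algebra $A$ is a nonzero subspace $M\subseteq\mathbb F_2^n$ with a unital $A$-module structure, such that each $a\in A$ acts on $M$ as some sum $X(a)$ of at most $\delta$ permutation matrices. The map $X$ need not be linear. The *rate* is $\dim M/n$. Let $\Delta(A,R)$ be the least degree of a representation of rate at least $R$, over all lengths $n$.

**Theorem 2.** *For $\ell\ge2$ and $0<R<1$, put*
$$\Psi=1+\frac{\ell}{\log(2/R)}+\sqrt{\frac{\ell R}{1-R}}.$$
*Then*
$$\Psi/14\le\Delta(\mathbb F_{2^\ell},R)\le\Delta(\mathrm{Mat}_\ell(\mathbb F_2),R)\le48\,\Psi.$$

The exponent in (2) cannot be improved even by codes tailored to the network.

**Theorem 3.** *There is a network $\mathcal N_0$ with four sources and six sinks, solvable over $\mathbb F_4$, on which every permute-and-add solution of degree $\delta$ and rate at least $1-\varepsilon$ satisfies*
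$$4\varepsilon(2\delta^2+1)\ge1.$$
*Hence $\delta_{\mathcal N_0}(\varepsilon)=\Theta(\varepsilon^{-1/2})$.*

Deep networks can do better. Say that a network *has $D$ stages* if its edges have integer labels $\lambda$ such that:

- edges leaving sources have label $0$;
- terminal edges have label $D$;
- $\lambda(e)-\lambda(d)\in\{0,1\}$ for consecutive edges $d,e$.

A network is *$D$-layered* if all its source–sink paths have length $D$. Such a network has $D$ stages: label each edge by the number of edges preceding it on a path from a source.

**Theorem 4.** *With implied constants depending only on $\mathcal N$:*

*(a) If $\mathcal N$ has $D$ stages and an $\ell$-dimensional solution for some $\ell$, then $\delta_{\mathcal N}(\varepsilon)=O(\varepsilon^{-1/D})$.*

*(b) Suppose $\mathcal N$ has $D$ stages, every sink demands every message, and there is a scalar solution over a field of characteristic 2. Then the bound in (a) is attained using only circular shifts, with message space $E_n$.*

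*(c) If all source–sink paths have length at most $D$ and there is no scalar linear solution over $\mathbb F_2$, then $\delta_{\mathcal N}(\varepsilon)=\Omega(\varepsilon^{-1/D})$.*

Thus a $D$-layered network with a solution in some dimension either has a scalar linear solution over $\mathbb F_2$, or has $\delta_{\mathcal N}(\varepsilon)=\Theta(\varepsilon^{-1/D})$.

In a single-source multicast network, all message edges enter one node, which is not a sink. Labelling the other non-terminal edges 1 gives two stages. Part (b) therefore gives circular-shift solutions of rate $1-1/n$ and degree $O(\sqrt n)$, for infinitely many $n$. These are codes over the even-weight ideal of a cyclic group algebra, for which the covering-radius bound is $(n-1)/2$.

## 2. Sums of permutation matrices

A *line* of a matrix is a row or a column.

**Lemma 5.** *If all lines of a square binary matrix have weight at most $w$, and all these weights have the same parity, then the matrix is a sum of at most $w$ permutation matrices.*

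*Proof.* View the matrix over $\mathbb Z$, and let $w'\le w$ be its largest line sum. Each line falls short of $w'$ by an even amount. The total shortfall of the rows equals that of the columns. Repeatedly add 2 to an entry lying in a deficient row and a deficient column, until all line sums equal $w'$.

The result is the matrix of a $w'$-regular bipartite multigraph. By König's theorem, this multigraph is a union of $w'$ edge-disjoint perfect matchings. Reduce modulo 2. ∎

If $W$ is a sum of permutation matrices, define its *parity* $p(W)\in\mathbb F_2$ by $W\mathbf 1=p(W)\mathbf 1$. Parity respects sums and products. It is the augmentation map used in [1, Corollary 2], and the next lemma makes that obstruction quantitative.

**Lemma 6.** *If an $n\times n$ matrix $W$ is a sum of at most $w$ permutation matrices and $p(W)=1$, then $\operatorname{rank}W\ge n/w$.*

*Proof.* The column space contains $\mathbf 1$. Hence the supports of any columns that form a basis of it cover all $n$ positions. Each column has weight at most $w$. ∎

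The following proposition shows that earlier methods cannot give Theorem 1.

**Proposition 7.** *Let $0<\varepsilon\le1/4$.*

*(i) If a left ideal $M\subset\mathbb F_2[G]$ has rate $1-\varepsilon$, then $\operatorname{Ann}(M)$ has covering radius at least $(1/2-\sqrt\varepsilon)/\varepsilon$.*

*(ii) If a representation of $\mathbb F_4$ of rate $1-\varepsilon$ and degree $\delta$ uses commuting permutations, then $2\delta+1\ge1/\varepsilon$.*

*Proof.* (i) Let $n=|G|$, so $n\ge1/\varepsilon$. For $a\in\operatorname{Ann}(M)$ and $x\in M$, the identity coefficient of $ax$ is $\sum_ga_gx_{g^{-1}}=0$. This pairing is nondegenerate, so $\dim\operatorname{Ann}(M)\le\varepsilon n$.

If the covering radius $\rho$ is less than $n/2$, sphere covering and Hoeffding's inequality give
$$2^n\le2^{\varepsilon n}\,2^n e^{-2(n/2-\rho)^2/n}.$$
In all cases, therefore, $\rho\ge(1/2-\sqrt\varepsilon)n$.

(ii) Let $X=X(\omega)$, where $\omega^2+\omega+1=0$. By commutativity, $X^2+X+I$ is a sum of at most $2\delta+1$ permutation matrices. It has parity 1 and vanishes on $M$. Apply Lemma 6. ∎

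## 3. Proof of Theorem 1

The matrix $K\otimes I_m$ is sparse, but its lines generally have different parities. We change basis so that the parities agree and the matrix stays sparse.

### 3.1 Sparse dual bases of the even-weight code

The next construction combines the fundamental cuts of a comb-shaped tree with arithmetic progressions. The use of progressions is suggested by de Bruijn's near-factorizations of cyclic groups [8].

**Lemma 8.** *Let $m=2b^2$ and $n=m+1$. There are an $m\times n$ matrix $U$ and an $n\times m$ matrix $V$ such that*
$$UV=I_m,\qquad VU=I_n+J,\qquad U\mathbf 1=0,\qquad\mathbf 1^{\mathsf T}V=0.$$
*The rows and columns of $U$ have weights at most $2b$ and $2b+1$, respectively. The rows and columns of $V$ have weights at most $4b-2$ and $2b$, respectively.*

*Proof.* Identify $\mathbb Z_n$ with $\{0,\dots,m\}$, and define a linear map $\partial$ by $(\partial x)_k=x_k+x_{k+b}$. Form a tree rooted at $0$ by giving each $f\in\{1,\dots,m\}$ the parent
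$$f'=\begin{cases}f-2b&\text{if }2b\mid f\quad\text{(a spine edge)},\\ f-1&\text{otherwise}\quad\text{(a tooth edge)}.\end{cases}$$
The descendants of $f$, including $f$ itself, form an interval. Let $\chi_f$ be its indicator vector.

Let column $f$ of $V$ be $v_f=\partial\chi_f$. Let row $f$ of $U$, denoted $u_f$, be the indicator of
$$\{f-2b,\ f-b\}\quad\text{if }2b\mid f,\qquad\qquad\{f+ib:0\le i<2b\}\quad\text{otherwise}.$$
The listed elements are distinct, because $\gcd(b,n)=1$ and $2b<n$. All $u_f$ and all $v_f$ have even weight.

Since $2b^2\equiv-1\pmod n$, telescoping gives $u_f\,\partial x=x_f+x_{f'}$ in both cases. Hence
$$u_fv_g=\chi_g(f)+\chi_g(f').$$
This is 1 exactly when $f=g$, because $gg'$ is the only tree edge leaving the set of descendants of $g$. Thus $UV=I_m$, and the $v_f$ form a basis of $E_n$.

Both $VU$ and $I_n+J$ fix $E_n$ pointwise and annihilate $\mathbf 1$. As $n$ is odd, $\mathbf 1\notin E_n$, so the two matrices are equal.

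It remains to bound the weights.

- Each row of $U$ has weight 2 or $2b$.
- A position lies in at most $2b$ of the progressions and in at most one of the pairs. So each column of $U$ has weight at most $2b+1$.
- The support of $v_f$ is the symmetric difference of an interval and its shift by $b$. It has size at most $2b$.
- The weight of row $k$ of $V$ is the tree distance between $k$ and $\bar k=(k+b)\bmod n$. The path between them has at most $b$ spine edges and at most $(k\bmod 2b)+(\bar k\bmod2b)$ tooth edges. One of these two residues is less than $b$, since either $\bar k=k+b$ as integers or $\bar k<b$. So the distance is at most $b+(b-1)+(2b-1)=4b-2$. ∎

### 3.2 The change of basis

Partition the $N=2\ell b^2+1$ coordinates into $n=2b^2+1$ blocks indexed by $\mathbb Z_n$. Take $b^2$ *large* blocks of size $2\ell-1$ and $b^2+1$ further blocks of size 1. Let $B$ be the $N\times n$ matrix whose columns are the indicators of the blocks. All block sizes are odd, so
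$$B^{\mathsf T}B=I_n,\qquad B\mathbf 1=\mathbf 1,\qquad B^{\mathsf T}\mathbf 1=\mathbf 1.$$
Put
$$V_1=BV,\qquad U_1=UB^{\mathsf T}.$$

Fix a two-to-one map $h$ from $\{1,\dots,m\}$ onto the set of large blocks. The even-weight vectors supported in a large block $\alpha$ form a space of dimension $2\ell-2$. The dot product is nondegenerate on this space, because the block has odd size.

Choose dual bases $(v_{i,f})$ and $(u_{i,f})$ of this space, indexed by $2\le i\le\ell$ and the two $f$ with $h(f)=\alpha$. For $i\ge2$, let $V_i$ have columns $v_{i,1},\dots,v_{i,m}$, and let $U_i$ have rows $u_{i,1},\dots,u_{i,m}$.

These local vectors are orthogonal to every column of $B$, and vectors in different blocks are orthogonal to each other. Together with Lemma 8, this gives, for all $1\le i,j\le\ell$,
$$U_iV_j=\begin{cases}I_m&i=j,\\0&i\ne j,\end{cases}\qquad U_i\mathbf 1=0,\qquad\mathbf 1^{\mathsf T}V_i=0.\tag{3}$$
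Hence $\tau(x_1,\dots,x_\ell)=\sum_iV_ix_i$ maps $(\mathbb F_2^m)^\ell$ injectively into $E_N$. It is onto, because $\dim E_N=\ell m$.

Define
$$X(K)=\sum_{i,j=1}^{\ell}K_{ij}\,V_iU_j+K_{11}J.$$
Since $J$ annihilates $E_N$, (3) gives $X(K)\tau=\tau(K\otimes I_m)$. Since $N$ is odd, (3) also shows that every line of $X(K)$ has weight congruent to $K_{11}$ modulo 2.

### 3.3 Sparsity

The term $J$ cancels the dense part of $V_1U_1$:
$$V_1U_1+J=B(I_n+J)B^{\mathsf T}+J=BB^{\mathsf T}.$$
This matrix is block diagonal. So is $V_iU_j$ for $i,j\ge2$. The remaining terms are $V_1U_j$ and $V_iU_1$ with $i,j\ge2$. Therefore the $(\alpha,\beta)$ block of $X(K)$ is zero unless one of the following holds:

1. $\alpha=\beta$;
2. $V_{\alpha f}=1$ and $h(f)=\beta$ for some $f$;
3. $h(f)=\alpha$ and $U_{f\beta}=1$ for some $f$.

For fixed $\alpha$, Lemma 8 allows at most $1+(4b-2)+2\cdot2b\le8b$ values of $\beta$. For fixed $\beta$, it allows at most $1+2\cdot2b+(2b+1)\le8b$ values of $\alpha$.

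Every line of $X(K)$ thus has weight at most $8b(2\ell-1)$. By Lemma 5, $X(K)$ is a sum of at most that many permutation matrices. Moreover,
$$8b(2\ell-1)<16\ell b=8\sqrt{2\ell(N-1)}<12\sqrt{\ell N}.$$

Given an $\ell$-dimensional code, take $E_N$ as every message space and replace each coefficient $K$ by $X(K)$. Under $\tau$, the new code is exactly $m$ parallel copies of the old one. It is therefore a solution if and only if the old one is.

For (2), take $b=\lceil(2\ell\varepsilon)^{-1/2}\rceil$. Then $N>1/\varepsilon$ and $16\ell b\le16\ell+12\sqrt{\ell/\varepsilon}$. ∎

## 4. Proof of Theorem 2

The middle inequality holds because $\mathbb F_{2^\ell}$ is a unital subalgebra of $\mathrm{Mat}_\ell(\mathbb F_2)$.

### 4.1 The upper bound

If $R\ge1/4$, Theorem 1 gives a representation of degree at most $16\ell+12\sqrt{\ell/(1-R)}\le48\Psi$.

If $R<1/4$, we use simplex codes, extending the idea of [1, Lemma 7]. Put $s=\lfloor\log(1/R)\rfloor\ge2$ and $g=\lceil\ell/s\rceil$. Pad each vector of $\mathbb F_2^\ell$ with zeros to length $gs$, and cut it into $g$ pieces of length $s$. Encode a piece $x$ by the list of all $2^s-1$ nonzero linear forms evaluated at $x$. The rate is
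$$\frac{\ell}{g(2^s-1)}\ge2^{-s}\ge R.$$
An invertible $s\times s$ matrix acts on an encoded piece by permuting its coordinates.

Pad $K$ with zeros and cut it into $s\times s$ blocks. Every binary $s\times s$ matrix with $s\ge2$ is a sum of two invertible matrices [9]. Hence $K$ acts on encoded vectors as a $g\times g$ block matrix in which each block is a sum of two permutation matrices.

All lines of this matrix have even weight at most $2g$, so Lemma 5 gives degree at most $2g$. Since $\log(2/R)<s+2\le2s$, we have $2g\le2+2\ell/s\le4\Psi$.

### 4.2 A counting bound

Fix a representation of $F=\mathbb F_{2^\ell}$ of degree $\delta$ on $M\subseteq\mathbb F_2^n$, with $k=\dim M\ge Rn$. Necessarily $\delta\ge1$. We claim that
$$\delta\ge\frac{\ell}{4\log(2/R)}.\tag{4}$$
We may assume $\delta<\ell$.

The binary dual $M^*$ is an $F$-vector space under $(af)(x)=f(ax)$. The coordinate forms $f_1,\dots,f_n$ span it, so some $k/\ell$ of them form an $F$-basis. Each $af_i$ is given by row $i$ of $X(a)$, and is therefore a sum of at most $\delta$ coordinate forms.

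Thus every element of $M^*$ is a sum of at most $w=\delta k/\ell\le n$ coordinate forms, and
$$2^k\le\sum_{i\le w}\binom ni\le(en/w)^w.$$
With $y=\ell/\delta$, this gives
$$y\le\log(ey)+\log(1/R)\le y/2+2+\log(1/R).$$
Hence $y\le4\log(2/R)$, which is (4).

### 4.3 The square-root bound

We next show that
$$\delta\ge\frac19\sqrt{\frac\ell{1-R}}\qquad\text{if }R\ge\tfrac12.\tag{5}$$
Put $r=n-k\le(1-R)n$. By (4), $\delta\ge\ell/8$. If $\delta r\ge n/10$, then $\delta^2\ge\ell/(80(1-R))$ and we are done. So assume $\delta r<n/10$.

**Step 1: parity is linear.** Choose a set $Q$ of $r$ coordinates such that $\mathbb F_2^n=M\oplus\mathbb F_2^Q$. Let $\pi$ be the corresponding projection onto $M$. Write $x=\pi(\mathbf 1)=\mathbf 1+z$, where $z$ is supported in $Q$. Abbreviate $p(X(a))$ to $p(a)$. Then
$$ax=p(a)\mathbf 1+X(a)z,\qquad\operatorname{wt}(X(a)z)\le\delta r.\tag{6}$$

Adding (6) for $a$, $c$ and $a+c$ shows that $(p(a)+p(c)+p(a+c))\mathbf 1$ has weight at most $3\delta r<n$. So $p:F\to\mathbb F_2$ is linear. Taking $a=1$ in (6) gives $p(1)=1$, because $\operatorname{wt}(x)\ge n-r>\delta r$.

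**Step 2: a small set of columns.** Let $H=\ker p$, and let $S$ be the union of the supports of the words of the linear code $Hx$. By (6), each of these words has weight at most $\delta r$. Their average weight is $|S|/2$, so $|S|\le2\delta r$.

Let $\Gamma$ be the complement of $S\cup Q$. Then $|\Gamma|\ge n-3\delta r$. For $i\in\Gamma$, the linear form $a\mapsto(ax)_i$ vanishes on $H$ and equals 1 at $a=1$. Therefore
$$(ax)_i=p(a)\qquad(i\in\Gamma,\ a\in F).\tag{7}$$

**Step 3: each row in $\Gamma$ involves at least $\ell-1$ of these columns.** Let $Y(a)$ be the matrix of $y\mapsto a\,\pi(y)$. It depends linearly on $a$.

Fix $i\in\Gamma$, and suppose row $i$ of $Y(a)$ vanishes on $S$. For every $c\in H$, equation (7) gives
$$p(ac)=(acx)_i=\big(Y(a)(cx)\big)_i=0.$$
So the form $c\mapsto p(ac)$ on $F$ equals $\mu p$ for some $\mu\in\mathbb F_2$. Then $p$ vanishes on $(a+\mu)F$, which forces $a=\mu$.

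Consequently, the map $a\mapsto(Y(a)_{ij})_{j\in S}$ has rank at least $\ell-1$. Choose a set $S_i\subseteq S$ of exactly $\ell-1$ positions $j$ for which $a\mapsto Y(a)_{ij}$ is a nonzero linear form.

**Step 4: double counting.** Each of these forms equals 1 on half of $F$. By averaging, some $a\in F$ has $Y(a)_{ij}=1$ for at least $(\ell-1)|\Gamma|/2$ pairs $(i,j)$ with $i\in\Gamma$ and $j\in S_i$.

The matrices $X(a)$ and $Y(a)$ agree on $M$, and $Y(a)$ vanishes on $\mathbb F_2^Q$. So every row of $X(a)$ that vanishes on $Q$ equals the corresponding row of $Y(a)$. At most $\delta r$ rows of $X(a)$ fail to vanish on $Q$.

Discard those rows and count the ones of $X(a)$ in the columns $S$:
$$2\delta^2r\ \ge\ \delta|S|\ \ge\ (\ell-1)\Big(\frac{|\Gamma|}2-\delta r\Big)\ \ge\ (\ell-1)\frac{n-5\delta r}2\ \ge\ \frac{\ell n}8.$$
Thus $\delta^2\ge\ell/(16(1-R))$, which proves (5).

### 4.4 Conclusion

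The first two terms of $\Psi$ are at most $\delta$ and $4\delta$, the latter by (4). If $R\ge1/2$, the third term is at most $9\delta$ by (5).

If $R<1/2$, then $R\log(2/R)\le1$, so (4) gives $\ell R\le4\delta$. The third term is then at most $\sqrt{8\delta}\le3\delta$. In both cases $\Psi\le14\delta$. ∎

## 5. Proof of Theorem 3

The network $\mathcal N_0$ has four sources, each joined to a node $u$. Two parallel edges lead from $u$ to a node $w$. For each pair $\{i,j\}\subset\{1,2,3,4\}$ there is a sink that demands all four messages. It receives two edges from $w$, one edge from source $i$, and one edge from source $j$.

For a solution over $\mathbb F_4$, take a $2\times4$ matrix with pairwise independent columns. Node $u$ applies it to the messages, and $w$ forwards the result. Each sink subtracts the two messages it knows and solves for the other two.

Now take any permute-and-add solution of length $n$, degree $\delta$ and rate at least $1-\varepsilon$. Let $C$ be the space of message tuples $(z_1,\dots,z_4)$ for which both edges from $u$ to $w$ carry zero. Then
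$$\dim C\ge4(1-\varepsilon)n-2n=2n-4\varepsilon n.$$

On $C$, all edges leaving $w$ carry zero. The decoder of sink $\{1,2\}$ therefore gives
$$z_t=A_tz_1+B_tz_2\quad\text{on }C\qquad(t=1,\dots,4),$$
where $A_t$ and $B_t$ are sums of at most $\delta$ permutation matrices. We may take $(A_1,B_1)=(I,0)$ and $(A_2,B_2)=(0,I)$. In particular, $C$ projects injectively to $(z_1,z_2)$. Its image $C'\subseteq\mathbb F_2^{2n}$ has codimension at most $4\varepsilon n$.

Put $\gamma_t=(p(A_t),p(B_t))\in\mathbb F_2^2$. Among four vectors of $\mathbb F_2^2$, one is zero or two coincide. So there are $i\ne j$ such that $\gamma_i$ and $\gamma_j$ do not span $\mathbb F_2^2$. Choose $t\in\{1,2\}$ with $\gamma_t$ outside their span.

The decoder of sink $\{i,j\}$ gives $z_t=Pz_i+Qz_j$ on $C$, where $P$ and $Q$ are sums of at most $\delta$ permutation matrices. Hence the $n\times2n$ matrix
$$\big[\,A_t+PA_i+QA_j\ \ \big|\ \ B_t+PB_i+QB_j\,\big]$$
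vanishes on $C'$, and so has rank at most $4\varepsilon n$.

Each half of this matrix is a sum of at most $2\delta^2+1$ permutation matrices. The parities of the two halves form the vector $\gamma_t+p(P)\gamma_i+p(Q)\gamma_j$, which is nonzero. Lemma 6, applied to a half of parity 1, gives
$$4\varepsilon n\ge\frac n{2\delta^2+1}.$$
The matching upper bound is (2) with $\ell=2$. ∎

## 6. Proof of Theorem 4

Let $\sigma$ denote the $n\times n$ cyclic shift. The matrix $I+J$ is the identity on $E_n$. Both constructions factor it into sparse circulants, in the spirit of [8], and distribute the factors among the stages.

**(a)** Let $L$ be the greatest length of a source–sink path. For a non-terminal edge $e$, let $\eta(e)$ be the greatest number of edges preceding $e$ on a path. For a terminal edge, put $\eta(e)=L$. Then $\eta$ is zero on edges leaving sources, and it strictly increases along paths. Set
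$$a=\lceil\varepsilon^{-1/D}\rceil,\qquad c_e=2^{\eta(e)}a^{\lambda(e)},\qquad n=2^La^D-1\ge1/\varepsilon.$$

For consecutive edges $d,e$, the ratio $c_e/c_d$ is an even integer, at most $2^La$. Define
$$g_{d,e}(t)=\frac{1+t^{c_e}}{1+t^{c_d}}=\sum_{0\le i<c_e/c_d}t^{ic_d}\in\mathbb F_2[t].$$
In the given $\ell$-dimensional solution, replace $K_{d,e}$ by $K_{d,e}\otimes g_{d,e}(\sigma)$. Every line of this matrix has even weight at most $\ell2^La$. By Lemma 5, the degree is at most $\ell2^La=O(\varepsilon^{-1/D})$.

Along any path from a source to a terminal edge, the polynomials telescope to
$$\frac{1+t^{n+1}}{1+t}=1+t+\dots+t^n.$$
At $t=\sigma$ this equals $I+J$. Thus each $T_{e,j}$ in (1) becomes $T_{e,j}\otimes(I+J)$. With message spaces $\mathbb F_2^\ell\otimes E_n$, we obtain a solution of rate $1-1/n$.

**(b)** We start with the determinant method of Koetter and Médard [10]. At each sink $v$, select incoming edges whose transfer matrix $F_v$ is square and nonsingular in the given solution. Then $\prod_v\det F_v$ is a nonzero polynomial over $\mathbb F_2$ in the encoding coefficients.

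The set $\{1,t,t^2,\dots\}\subset\mathbb F_2[t]$ is infinite. We can therefore choose every encoding coefficient to be a power of $t$ so that this product becomes a nonzero polynomial $f(t)$.

The ring $\mathbb F_2[t,t^{-1}]/(f)$ is finite, and $t$ is a unit in it. Hence $f$ divides $1+t^h$ in $\mathbb F_2[t,t^{-1}]$ for some $h\ge1$. Put $s=t^h$, and give sink $v$ the decoding matrix $(1+s)F_v^{-1}$. Its entries are Laurent polynomials.

Every terminal edge now carries $1+s$ times its demanded message. Let $w$ bound the number of monomials in any coefficient. Neither $h$ nor $w$ depends on $\varepsilon$.

Let $a$ be the least multiple of $h$ with $a\ge\varepsilon^{-1/D}$, and put $n=2a^D-1\ge1/\varepsilon$. Then $\gcd(h,n)=1$. Multiply each coefficient at which the label rises from $j-1$ to $j$ by
$$g_j=\sum_{0\le i<a}s^{2ia^{j-1}}.$$
Each path from a source to a terminal edge acquires each of $g_1,\dots,g_D$ exactly once. Every terminal edge therefore carries its demanded message multiplied by
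$$(1+s)\,g_1\cdots g_D=(1+s)\sum_{0\le i<a^D}s^{2i}=\sum_{i=0}^{n}s^i.$$
At $t=\sigma$ this equals $I+J$, because $\sigma^h$ generates all cyclic shifts. We obtain a circular-shift solution with message space $E_n$, rate $1-1/n$, and degree at most $wa=O(\varepsilon^{-1/D})$.

**(c)** Take a permute-and-add solution of length $n$, degree $\delta$ and rate at least $1-\varepsilon$. Replacing each coefficient by its parity gives a scalar code over $\mathbb F_2$, with transfer coefficients $p(T_{e,j})$.

By assumption, this scalar code is not a solution. So there are a terminal edge $e$, demanding message $i$, and a source $j$ such that
$$W=\begin{cases}T_{e,j}+I&j=i,\\T_{e,j}&j\ne i\end{cases}$$
has parity 1. Since the original code is a solution, $W$ vanishes on $M_j$. Hence $\operatorname{rank}W\le\varepsilon n$.

If the network has $P$ source–sink paths, then $W$ is a sum of at most $P\delta^D+1$ permutation matrices. Lemma 6 gives $\varepsilon(P\delta^D+1)\ge1$. ∎

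## 7. Scope

All results concern binary codes and the degree measure of [1]. They do not bound the size of unrestricted XOR circuits, and the constants have not been optimized.

The dependence on $\varepsilon$ in Theorem 1 is optimal among all permute-and-add codes. The joint dependence on $\ell$ and $\varepsilon$ is proved optimal only for representations. Whether codes tailored to individual networks can improve the worst-case dependence on $\ell$ remains open.
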